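\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3.30cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Rigidity of stable translating solitons]{A short proof of the rigidity of
stable translating solitons of the Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Impera and Rimoldi that an $f$--stable
translator of dimension at least two, with second fundamental form in weighted
$L^2$, is a hyperplane. The argument consists of one integration by parts, the
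Gauss equation and Fubini's theorem. It also shows that $f$--stable translators
are connected at infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textsl{translator} is a complete, connected, immersed hypersurface
$x:\Sigma^m\to\R^{m+1}$, with unit normal $\nu$, such that
\begin{equation}\label{Transl}
H=\ip{v}{\nu}
\end{equation}
for a fixed unit vector $v$. Here $A=-d\nu$ is the shape operator and
$H=\mathrm{tr}\,A$. We write $\Phi=A-\frac{H}{m}\mathrm{Id}$ for the traceless
part of $A$, and $a^T$ for the tangential part of a vector $a\in\R^{m+1}$.
The simplest translators are the hyperplanes parallel to $v$, called
\textsl{translator hyperplanes}.

Equation \eqref{Transl} says that $\Sigma$ is $f$--minimal for $f=-\ip{x}{v}$,
that is, critical for the weighted volume $d\mu=e^{-f}d\mathrm{vol}_\Sigma$.
We set $L^2(\Sigma_f)=L^2(\Sigma,\mu)$. The operator
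$\Delta_f=\Delta+\nabla_{v^T}$, acting on functions and tensors, is symmetric
with respect to $\mu$. The translator is \textsl{$f$--stable} if
\begin{equation}\label{Stab}
\int_\Sigma|A|^2\varphi^2\,d\mu\leq\int_\Sigma|\nabla\varphi|^2\,d\mu
\end{equation}
for all $\varphi\in C_c^\infty(\Sigma)$, and hence, by approximation, for all
compactly supported Lipschitz functions $\varphi$.

\begin{example}
The grim reaper $t\mapsto(t,-\log\cos t)$, $|t|<\frac\pi2$, is an $f$--stable
translator in $\R^2$ with $\int|A|^2d\mu=\pi$. Its product with $\R^{m-1}$,
$m\geq2$, is still $f$--stable, but the same integral is now infinite, because
of the straight lines in the second factor.
\end{example}

The main rigidity theorem of D. Impera and M. Rimoldi, \cite[Theorem A]{IR17},
is the last assertion of the following statement.

\begin{thm}\label{ThA}
Let $x:\Sigma^m\to\R^{m+1}$, $m\geq2$, be an $f$--stable translator. If
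$|\Phi|\in L^2(\Sigma_f)$, then $\Sigma$ is a translator hyperplane. Since
$|\Phi|\leq|A|$, this holds in particular if $|A|\in L^2(\Sigma_f)$.
\end{thm}

Their second rigidity theorem, \cite[Theorem B]{IR17}, which improves a result
of L. Ma and V. Miquel, \cite{MM}, follows in a few lines.

\begin{thm}\label{ThB}
Let $x:\Sigma^m\to\R^{m+1}$, $m\geq2$, be a translator with
$|\Phi|\in L^2(\Sigma_f)$. If $H\geq0$ everywhere or $H\leq0$ everywhere, then
$\Sigma$ is a translator hyperplane.
\end{thm}

The proof in \cite{IR17} starts from a positive Jacobi function, obtained as in
\cite{FCS}. Two Liouville--type lemmas show that $|A|$ and $H$ are multiples of
it. The hypersurface is then classified, either by quoting
\cite[Theorem B]{MSS}, or by a discussion of the rank of $A$ modelled on
\cite{CM}, which uses Lawson's theorem \cite{La} and the classification of
translating curves. Versions with growth conditions in place of integrability,
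which we do not consider, are due to Q. Guang, \cite{Gu}, and to D. Tasayco and
D. Zhou, \cite{TZ}. The work closest to ours is that of G. Colombo, L. Mari and
M. Rigoli, \cite[Theorem 3.6]{CMR}. They treat stable solitons with
$\Phi$ in weighted $L^2$ in warped products of constant curvature, by means of a
local structure result for Codazzi tensors in the equality case of Kato's
inequality. Thus what we offer is the proof, and not the statements.

Our point is that nothing needs to be classified. As the example suggests,
\textsl{one} direction of translation invariance already contradicts
integrability, and such a direction is easy to find. Stability makes
$\Phi/|\Phi|$ parallel where $\Phi\neq0$. Being traceless, this tensor has at
least two eigenbundles, and the Gauss equation forces $A$ to vanish on one of
them. The proof of Theorem \ref{ThA} uses no existence theorem, maximum
principle, unique continuation or classification result. It does not depend on
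the rank of $A$ or on the sign of $H$.

The individual tools are classical. Testing stability with the norm of a tensor
goes back to \cite{SSY}, and Lemma \ref{Parallel} is the computation done for
$1$--forms in \cite{KS}. For the use of the Gauss equation on parallel
eigenbundles compare \cite{No}, \cite{La}. That a parallel subbundle of $\ker A$
is constant in $\R^{m+1}$ is a usual step in splitting theorems, see e.g.
\cite{BL}. Fubini's theorem is used in \cite{IR17} to dispose of minimal
translators.

The two lemmas behind Theorem \ref{ThA} also give a short proof of
\cite[Theorem C]{IR17}.

\begin{thm}\label{ThC}
An $f$--stable translator of dimension $m\geq2$ has at most one end.
\end{thm}

\begin{remark}
The first proof of Theorem \ref{ThC} relied on a weighted Sobolev inequality.
Impera and Rimoldi pointed out a gap in its derivation in
\cite[Appendix A]{IR19}, and in \cite{IR24} they replaced it by a Poincar\'e
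inequality. We follow the scheme of \cite{IR24}, but we do not need the
classification of scalar--flat translators used there. The results of
\cite{IR17} on finite index and finite topological type are not discussed here.
\end{remark}

Section \ref{SecBasic} records the identities we need. Theorems \ref{ThA} and
\ref{ThB} are proved in Section \ref{SecRig}, and Theorem \ref{ThC} in Section
\ref{SecTop}.

\section{Basic equations}\label{SecBasic}

We use the Gauss and Codazzi equations and their standard consequence, Simons'
identity \cite{Si}, which for any hypersurface of $\R^{m+1}$ reads
\begin{equation}\label{Simons}
\Delta A=\mathrm{Hess}\,H+HA^2-|A|^2A.
\end{equation}
The formulas below are well known. Those in \eqref{Aux} are needed only in
Section \ref{SecTop}.

\begin{lemma}
On a translator,
\begin{gather}
\Delta_fH=-|A|^2H,\qquad\Delta_f\Phi=-|A|^2\Phi,\label{Jac}\\
\Delta_fx=v,\qquad
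\mathrm{Ric}_f:=\mathrm{Ric}+\mathrm{Hess}\,f=-A^2.\label{Aux}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $v=v^T+H\nu$ gives
\begin{equation}\label{First}
\nabla_Xv^T=HAX,\qquad\nabla H=-Av^T.
\end{equation}
Differentiating once more and using the Codazzi equation, we get
$\mathrm{Hess}\,H=-\nabla_{v^T}A-HA^2$. So \eqref{Simons} becomes
$\Delta_fA=-|A|^2A$, whose trace and traceless part are \eqref{Jac}. Finally,
$\Delta_fx=H\nu+v^T=v$, while $\mathrm{Ric}=HA-A^2$ by the Gauss equation and
$\mathrm{Hess}\,f=-HA$ by \eqref{First}.
\end{proof}

We denote by $B_R$ the geodesic ball of radius $R$ about a fixed point of
$\Sigma$. We let $\eta_R:\Sigma\to[0,1]$ be a Lipschitz function equal to $1$ on
$B_R$ and to $0$ outside $B_{2R}$, with $|\nabla\eta_R|\leq1/R$. Its support is
compact, by completeness.

\section{Rigidity results}\label{SecRig}

We need two lemmas. The first contains the only use of stability.

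\begin{lemma}\label{Parallel}
Let $T$ be a smooth tensor field on an $f$--stable translator, with
$|T|\in L^2(\Sigma_f)$ and $\ip{T}{\Delta_fT}\geq-|A|^2|T|^2$. Then, on the set
$\{T\neq0\}$, this inequality is an equality and $T/|T|$ is parallel.
\end{lemma}

\begin{proof}
Put $u=|T|$ and $\eta=\eta_R$. The function $u$ is locally Lipschitz, and $u^2$
is smooth with $\frac12\Delta_fu^2=|\nabla T|^2+\ip{T}{\Delta_fT}$. Take
$\varphi=\eta u$ in \eqref{Stab}, expand
\[
|\nabla\varphi|^2=u^2|\nabla\eta|^2+\eta^2|\nabla u|^2
+\tfrac12\ip{\nabla\eta^2}{\nabla u^2},
\]
and integrate the last term by parts. This gives
\[
\int_\Sigma\eta^2\Big[\big(|\nabla T|^2-|\nabla u|^2\big)
+\big(\ip{T}{\Delta_fT}+|A|^2u^2\big)\Big]d\mu
\leq\frac1{R^2}\int_\Sigma u^2\,d\mu.
\]
The second term in the square bracket is non--negative by assumption. So is the
first: it equals $u^2|\nabla(T/u)|^2$ on $\{u>0\}$, because $T/u$ has unit
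length, and $\nabla u=0$ almost everywhere on $\{u=0\}$. Letting $R\to\infty$,
we see that both terms vanish on $\{u>0\}$.
\end{proof}

The second lemma says that a flat parallel direction rules out integrability.

\begin{lemma}\label{Line}
Let $u\geq0$ be a continuous function on a translator, smooth on a connected
component $U$ of $\{u>0\}$. Suppose that $A$ and $du$ vanish on a non--zero
parallel subbundle $\D\subset TU$. Then $u\notin L^2(\Sigma_f)$. If $u=|\Phi|$,
the assumption on $du$ follows from that on $A$.
\end{lemma}

\begin{proof}
Fix a unit vector $a$ in a fibre of $\D$. Its parallel transport $Y$ along a
curve $\gamma$ in $U$ stays in $\D$, so its derivative in $\R^{m+1}$ is
$\ip{AY}{\dot\gamma}\nu=0$. Hence the constant vector $a$ belongs to $\D$ at
every point of $U$.

The bounded field $a^T$ has a complete flow $\phi_t$ on $\Sigma$. While an orbit
is in $U$, the function $u$ keeps a fixed positive value along it, so the orbit
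cannot reach $\partial U\subset\{u=0\}$. Thus $U$ is invariant, and on $U$ we
have $x\circ\phi_t=x+ta$ and $u\circ\phi_t=u$. It follows that
$(p,t)\mapsto\phi_t(p)$ is an isometry from $U_0\times\R$ onto $U$, where
$U_0=U\cap\{\ip{x}{a}=0\}$. By Fubini's theorem,
\[
\int_Uu^2\,d\mu
=\int_{U_0}u^2e^{-f}d\mathrm{vol}_{U_0}\cdot\int_{\R}e^{t\ip{a}{v}}dt=+\infty.
\]

For the last assertion, let $Y$ be a section of $\D$. The Codazzi equation gives
$(\nabla_YA)X=(\nabla_XA)Y=\nabla_X(AY)-A\nabla_XY=0$ for every $X$. Hence
$\nabla_Y\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Suppose that $\Phi\not\equiv0$, and let $U$ be a connected component of
$\{\Phi\neq0\}$. By \eqref{Jac} and Lemma \ref{Parallel}, the symmetric tensor
$S=\Phi/|\Phi|$ is parallel on $U$. So its eigenvalues are constant and its
eigenbundles are parallel. As $S$ is traceless and non--zero, it has two
distinct eigenbundles $\D_1,\D_2$. On these, $A=|\Phi|S+\frac Hm\mathrm{Id}$
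acts as multiplication by smooth functions $\lambda_1,\lambda_2$, which differ
at every point of $U$.

Take unit vectors $X\in\D_1$ and $Y\in\D_2$ at a point of $U$. Since $\D_2$ is
parallel, $\mathrm{Riem}(X,Y)Y$ lies in $\D_2$, which is orthogonal to $X$. By
the Gauss equation,
\[
\lambda_1\lambda_2=\ip{\mathrm{Riem}(X,Y)Y}{X}=0.
\]
The connected set $U$ is therefore the disjoint union of the relatively closed
sets $\{\lambda_1=0\}$ and $\{\lambda_2=0\}$, so one of them is all of $U$. Then
Lemma \ref{Line} gives $|\Phi|\notin L^2(\Sigma_f)$, a contradiction.

Hence $A=\frac Hm\mathrm{Id}$. Since $m\geq2$, the Codazzi equation shows that
$H$ is constant, and \eqref{Jac} gives $H^3=0$. Thus $A\equiv0$ and
$\ip{v}{\nu}=0$, that is, $\Sigma$ is a translator hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Reversing $\nu$ if necessary, assume $H\geq0$. By \eqref{Jac} and the strong
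maximum principle, either $H>0$ or $H\equiv0$. In the first case \eqref{Jac} and
an integration by parts give
\[
\int_\Sigma\big(|\nabla\varphi|^2-|A|^2\varphi^2\big)d\mu
=\int_\Sigma H^2|\nabla(\varphi/H)|^2d\mu\geq0
\]
for $\varphi\in C_c^\infty(\Sigma)$, so Theorem \ref{ThA} applies. In the second
case $v$ is tangent, and by \eqref{First} it is parallel with $Av=0$. Lemma
\ref{Line}, with $\D=\R v$, then forces $A=\Phi\equiv0$.
\end{proof}

\section{Topological consequences}\label{SecTop}

An end of $\Sigma$ is an unbounded component of $\Sigma\setminus K$, with $K$
compact. The next statement is \cite[Proposition 3.4]{IR24}. We give an
independent proof, which shows where the dimension enters: for $m=1$ the lower
end of a line parallel to $v$ is a counterexample.

\begin{lemma}\label{Ends}
If $m\geq2$, every end $E$ of a translator satisfies $\mu(E)=+\infty$.
\end{lemma}

\begin{proof}
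Let $y=x-\ip{x}{v}v$ and $\psi=|y|^2+f$. By \eqref{Aux} we have $\Delta_fy=0$
and $\Delta_ff=-1$, so
\[
\Delta_f\psi=2\big(m-|v^T|^2\big)-1\geq2m-3\geq1.
\]
Moreover $|\nabla\psi|\leq2|y|+1\leq CR$ on $B_{2R}$ for $R\geq1$. Choose $M$
with $\psi<M$ on $K$. Set $\theta=\min\{(\psi-M)_+,1\}$ on $E$ and $\theta=0$
elsewhere. Then $\theta$ is locally Lipschitz and
$\ip{\nabla\theta}{\nabla\psi}\geq0$, whence
\[
\int_\Sigma\eta_R\theta\,d\mu\leq\int_\Sigma\eta_R\theta\,\Delta_f\psi\,d\mu
\leq-\int_\Sigma\theta\ip{\nabla\eta_R}{\nabla\psi}\,d\mu
\leq C\mu(E\setminus B_R).
\]
Suppose that $\mu(E)<+\infty$. Letting $R\to\infty$ we get $\theta\equiv0$. So
$f\leq\psi\leq M$ on $E$, and $\mathrm{vol}(E)\leq e^M\mu(E)<+\infty$.

This contradicts the usual monotonicity formula. Indeed, let $V(r)$ be the
volume of the geodesic ball of radius $r$ about a point $p$, and let
$z=x-x(p)$. Since $|H|\leq1$, on this ball we have $|z|\leq r$ and
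$\mathrm{div}\,z^T=m+H\ip{z}{\nu}\geq m-r$. Hence $(m-r)V\leq rV'$ for almost
every $r$, and $e^rr^{-m}V(r)$ is non--decreasing. So $V(1)$ has a positive
lower bound independent of $p$, while $E$ contains infinitely many disjoint unit
balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
Suppose that $\Sigma\setminus K$ has two unbounded components $E_1,E_2$. Choose
a smooth function $\chi$, with $\nabla\chi$ compactly supported, which outside a
compact set equals $1$ on $E_1$ and $0$ on $E_2$. Write $\|\cdot\|$ for the norm
of $L^2(\Sigma_f)$. From $\Delta_ff=-1$ and $|\nabla f|\leq1$ we get the
Poincar\'e inequality of \cite{IR24}: for $\varphi\in C_c^\infty(\Sigma)$,
\[
\|\varphi\|^2=2\int_\Sigma\varphi\ip{\nabla\varphi}{\nabla f}\,d\mu
\leq2\|\varphi\|\,\|\nabla\varphi\|.
\]
Thus the completion of $C_c^\infty(\Sigma)$ in the norm $\|\nabla\varphi\|$ is a
Hilbert space contained in $L^2(\Sigma_f)$. Minimizing
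$\|\nabla(\chi+\varphi)\|$ over it, we obtain a function $w=\chi+\varphi$,
smooth by elliptic regularity, with $\Delta_fw=0$ and
$|\nabla w|,\,w-\chi\in L^2(\Sigma_f)$. By Lemma \ref{Ends}, $w$ is not
constant.

Let $T=\nabla w$, and let $U$ be a connected component of $\{T\neq0\}$. The
weighted Bochner formula and \eqref{Aux} give
\[
\ip{T}{\Delta_fT}=\mathrm{Ric}_f(T,T)=-|AT|^2\geq-|A|^2|T|^2.
\]
By Lemma \ref{Parallel}, the unit field $e=T/|T|$ is parallel on $U$ and
$|Ae|=|A|$. So $A$ vanishes on the parallel bundle $\D=e^\perp$, which is
non--zero because $m\geq2$. For $Y\in\D$ we also have
$Y|T|=\mathrm{Hess}\,w(Y,e)=\ip{\nabla_eT}{Y}=0$, since $\nabla_eT$ is a
multiple of $e$. Lemma \ref{Line} now gives $|\nabla w|\notin L^2(\Sigma_f)$, a
contradiction.
\end{proof}

\end{document}
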